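\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\peak}{peak}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\title{Algebraicity of Stack-Sorting Preimages:\\ Three Minimal Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the preimage of a permutation class under West's stack-sorting map $s$ has an algebraic generating function. We work with \emph{thin} classes, a family that includes every class with finitely many simple permutations and every subclass of $\Av(321)$. We prove that all finitely based subclasses of a thin class have algebraic preimages if and only if the class contains none of
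\[\Av(321,2143,3142),\qquad \Av(312,2143),\qquad \Av(312,3241).\]
In particular, $s^{-1}(\Av(B))$ has an algebraic generating function whenever $B$ is a finite set of patterns that includes $132$ or $231$, however long the other patterns are. The algebraicity extends to all subsets definable in monadic second-order logic and to the enumeration by descents and peaks. As an application, the permutations sorted by two passes of $s$ followed by any fixed number of passes of bubble sort have an algebraic generating function. We also enumerate $s^{-1}(\Av(132,3412))$, solving a problem of Defant.
\end{abstract}

\section{Introduction}

\subsection{Background}
A \emph{permutation} is a finite word of distinct positive integers, and $\eps$ is the empty word. When discussing patterns and sets of permutations, we identify a permutation of length $n$ with the order-isomorphic permutation of $\{1,\ldots,n\}$. A \emph{class} is a set of the form $\Av(B)$, consisting of the permutations that avoid every pattern in $B$. It is \emph{finitely based} if $B$ can be taken to be finite. The \emph{direct sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it below and to the right. An \emph{interval} is a set of entries that are consecutive in both position and value. A permutation is \emph{simple} if its only nonempty intervals are its single entries and itself.

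West's stack-sorting map \cite{West} is defined by $s(\eps)=\eps$ and $s(LnR)=s(L)s(R)n$, where $n$ is the largest entry. For a set $A$ of permutations, put
\[G_A(x,p,q)=\sum_{\eps\ne\sigma\in s^{-1}(A)}x^{|\sigma|}p^{\des(\sigma)}q^{\peak(\sigma)}\qquad\text{and}\qquad G_A(x)=G_A(x,1,1).\]
Here $\des(\sigma)$ counts the indices with $\sigma_i>\sigma_{i+1}$, and $\peak(\sigma)$ counts those with $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$.

The two classical enumerations in this subject are computations of such series. Knuth \cite{Knuth} showed that $s^{-1}(\Av(21))$ is counted by the Catalan numbers $C_n$, and Zeilberger \cite{Zeilberger} enumerated the set $s^{-1}(\Av(231))$ of $2$-stack-sortable permutations. Both series are algebraic. Bouvel and Guibert \cite{BG} proved that $\Av(132)$ gives the same series as $\Av(231)$, whereas $\Av(312)$ gives the Baxter numbers, whose generating function is not algebraic. Defant \cite{DClass,DWilf,DDecomp} then enumerated $s^{-1}(\Av(B))$ for all remaining sets $B\ne\{321\}$ of patterns of length $3$, and B\'ona \cite{Bona} has since given new proofs of two of these results.

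These enumerations were carried out one class at a time. Defant \cite[Section 6]{DDecomp} asked for results involving longer patterns and for refinements by descents and peaks. For the classes themselves there is a general theory: a class with finitely many simple permutations has an algebraic generating function \cite{AA}, and so do many of its subsets \cite{BHV}. The Baxter numbers show that the same statement fails for preimages. Our purpose is to find the correct statement.

\subsection{Summary of Main Results}

\begin{definition}
A \emph{peaked alternation} of size $k$ in a permutation consists of entries
\[a_1<b_1<a_2<b_2<\cdots<a_k<b_k<c\]
such that all of the $a_i$ lie on one side of $c$ and all of the $b_i$ lie on the other. The subsequences formed by the $a_i$ and by the $b_i$ are its \emph{sides}. A class is \emph{thin} if, for some $k$, none of its simple permutations has a peaked alternation of size $k$ with a decreasing side.
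\end{definition}

Every class with finitely many simple permutations is thin. This covers all classes of separable permutations, and hence all subclasses of $\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$. Every subclass of $\Av(321)$ is also thin.

A set of permutations is \emph{definable} if it is described by a sentence of monadic second-order (MSO) logic. Such a sentence may quantify over entries and sets of entries, and it may compare entries by position and by value \cite{JO}. Finitely based classes are definable, as are the sets given by finitely many vincular, barred, or mesh patterns \cite{ABF}. Let
\[\cX=\Av(321,2143,3142),\qquad \cY=\Av(312,2143),\qquad \cZ=\Av(312,3241).\]

\begin{theorem}\label{main}
For a thin class $\cC$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $G_{\mathcal D}(x)$ is algebraic for every finitely based class $\mathcal D\subseteq\cC$.
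\item[\rm(b)] $G_A(x)$ and $G_A(x,p,q)$ are algebraic for every definable set $A\subseteq\cC$.
\item[\rm(c)] $\cC$ contains none of the classes $\cX$, $\cY$, $\cZ$.
\end{enumerate}
\end{theorem}

Clearly (b) implies (a). In Sections \ref{sec:op}--\ref{sec:alg}, we prove that (c) implies (b). In Sections \ref{sec:XY} and \ref{sec:Z}, we prove that (a) implies (c) by showing that $G_\cX(x)$ and $G_\cY(x)$ are not algebraic and that $G_\cZ(x)$ is not even D-finite. The classes $\cX,\cY,\cZ$ are thin and pairwise incomparable. They are therefore exactly the minimal finitely based thin classes with nonalgebraic preimages. Asking about all subclasses at once follows the model of the strongly rational classes of Albert, Atkinson, and Vatter \cite{AAV}.

Condition (c) can be read off from a basis: $\Av(B)$ satisfies it exactly when $B$ meets each of $\cX,\cY,\cZ$. A $123$-avoiding permutation in the image of $s$ has length at most $3$, so (a)--(c) hold trivially for subclasses of $\Av(123)$. Thus the equivalence holds for \emph{every} class that omits a pattern of length $3$. The patterns $132$ and $231$ belong to all three obstructions, so we obtain the following.

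\begin{corollary}
If $B$ is a finite set of patterns with $132\in B$ or $231\in B$, then $G_{\Av(B)}(x)$ and $G_{\Av(B)}(x,p,q)$ are algebraic.
\end{corollary}

Section \ref{sec:app} gives three applications. The first is a test for algebraicity that needs no pattern of length $3$ and no knowledge of simple permutations. The second is an algebraicity theorem for preimages under $s^2$. The third is the enumeration of $s^{-1}(\Av(132,3412))$, which was requested in \cite{DDecomp}.

\subsection{General Proof Strategy}
We attach to each permutation a linear operator on series in one catalytic variable. A tree automaton gives a finite system of equations for the sums of these operators over a definable set. The unknowns of this system are operators, and they are composed with one another, so the algebraicity theorems for catalytic equations \cite{BMJ,NY} do not apply to it. We show that, in the absence of $\cY$ and $\cZ$, the system breaks into layers of two kinds. A layer of the first kind can be unfolded into a finite catalytic system. A layer of the second kind can be solved by treating certain unknown series as independent variables and substituting for them afterward.

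\section{A Decomposition Lemma for Operators}\label{sec:op}

Let $\K$ be a field of characteristic $0$ with two chosen elements $p,q$. The two cases we need are $\K=\mathbb Q(p,q)$, and $\K=\mathbb Q$ with $p=q=1$. Let $\cR=\K[[x,\mathbf w,v]]$, where $\mathbf w$ is any finite list of auxiliary variables. For $f=\sum_hf_hv^h\in\cR$, define
\[\Theta f=vf+(1+p)(f-f_0)+pq\,\frac{f-f_0-f_1v}{v}.\]
For each permutation $\pi$, define a $\K[[x,\mathbf w]]$-linear operator $F_\pi$ on $\cR$ by
\[F_\eps f=f,\qquad F_{LnR}f=x\,\Theta(F_Lf)\cdot F_R1,\]
where $n$ is the largest entry. This operator depends only on the relative order of the entries of $\pi$, and it is divisible by $x^{|\pi|}$. Part (i) of the next lemma expresses the familiar construction of decreasing binary trees from their postorder readings; compare \cite{BM} and \cite[Section 3.1]{DLog}.

\begin{lemma}\label{op}
{\rm(i)} For every set $A$, we have $G_A(x,p,q)=[v^1]\sum_{\pi\in A}F_\pi1$.

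{\rm(ii)} If $\pi=LMR$ and every entry of $M$ exceeds every entry of $L$ and $R$, then
\[F_\pi f=F_M(F_Lf)\cdot F_R1\]
whenever $M\ne\eps$. In particular, $F_{\sigma\oplus\tau}=F_\tau F_\sigma$, and $F_{\sigma\ominus1}=xvF_\sigma$ for $\sigma\neq\eps$.
\end{lemma}

\begin{proof}
A \emph{factorization} of $\pi$ with $h$ parts is a tuple $(\sigma^1,\ldots,\sigma^h)$ of nonempty permutations with $s(\sigma^1)\cdots s(\sigma^h)=\pi$. Give it the weight $x^{|\pi|}v^h\prod_ip^{\des(\sigma^i)}q^{\peak(\sigma^i)}$. To prove (i), we show by induction that $F_\pi1$ is the total weight of the factorizations of $\pi$.

Write $\pi=LnR$. The entry $n$ comes last in the word $s(\sigma^i)$ that contains it, so a factorization of $\pi$ is a factorization of $Ln$ followed by one of $R$. In a factorization of $Ln$, write the last part as $\lambda n\mu$. Replacing it by the nonempty words among $\lambda,\mu$ gives a factorization of $L$. Conversely, a factorization of $L$ with $h$ parts extends in the following ways. We may add $n$ as a new part. If $h\ge1$, we may attach $n$ to the right or to the left of the last part, and the second choice creates a descent. If $h\ge2$, we may join the last two parts through $n$, which creates a descent and a peak. These choices are the terms of $x\Theta(v^h)$.

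For (ii), write $M=M'nM''$. By induction on $|M|$ (or trivially, for an empty word), we have $F_{LM'}=F_{M'}F_L$ and $F_{M''R}1=F_{M''}1\cdot F_R1$. Hence
\[F_\pi f=x\,\Theta(F_{M'}F_Lf)\cdot F_{M''}1\cdot F_R1=F_M(F_Lf)\cdot F_R1.\qedhere\]
\end{proof}

\section{Building a Finite Grammar}\label{sec:grammar}

In this section, $A$ is a definable set, and $k$ is an integer such that no simple pattern of a member of $A$ has a peaked alternation of size $k$. We also fix an integer $N\ge2$.

We cut a nonempty permutation $\pi$ of $\{1,\ldots,n\}$ into \emph{pieces}, starting with the piece $\pi$. A piece $X$ with at least two entries is written as $X=LMR$ according to the following rule.
\begin{itemize}
\item If $X$ is a sum-decomposable interval of $\pi$, then $M$ is its last sum component.
\item Otherwise, $M$ is the largest interval of $\pi$ that contains the largest entry of $X$ and is properly contained in $X$.
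\end{itemize}
The intervals in the second case are nested, since each consists of the largest few entries of $X$. In both cases, $M$ is an interval of $\pi$ that lies above $L$ and $R$. The nonempty words among $L,M,R$ are the \emph{children} of $X$. The pieces form a tree whose leaves, from left to right, are the entries of $\pi$. A \emph{run} of a piece is a maximal set of consecutive integers among its entries.

\begin{lemma}\label{runs}
Each piece of a permutation in $A$ has at most $2k$ runs.
\end{lemma}

\begin{proof}
Let $I$ be a piece that is an interval with at least two entries. If $I$ is sum-decomposable or skew-decomposable, then its children are intervals. Otherwise, the substitution decomposition \cite{AA} says that $I$ is obtained from a simple permutation $\sigma$ by inflating its entries into blocks, and that every proper subinterval of $I$ lies in one block. The successive cuts of $I$ then produce unions of consecutive blocks, with $M$ always the highest block, until single blocks are reached.

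Thus a piece that is not an interval corresponds to a factor $\phi$ of a simple pattern $\sigma$, and each entry of $\sigma$ immediately before or after $\phi$ exceeds all entries of $\phi$. The piece has as many runs as $\phi$ has in $\sigma$. Suppose there are more than $2k$. Choose an entry of $\sigma$ in each gap between consecutive runs. Some $k$ of these lie on the same side of $\phi$. Take these, one entry from the run just below each of them, and the neighbor of $\phi$ on that side. They form a peaked alternation of size $k$, a contradiction.
\end{proof}

Label each piece $X=LMR$ by a word that lists the runs of its children in increasing order of value. For each such run, the word records whether it belongs to $L$, $M$, or $R$, and which run of $X$ (counted from below) contains it. Let $T(\pi)$ be the resulting labeled tree. By Lemma \ref{runs}, only finitely many labels occur for $\pi\in A$.

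To compare the values of two leaves, we follow their run numbers up to their lowest common ancestor and read its label. This needs only finite memory along the two paths. Hence the two orders of $\pi$ are given by fixed MSO formulas on $T(\pi)$. We can therefore write an MSO sentence saying, of an arbitrary labeled tree, that these formulas define a permutation in $A$, that every node is cut according to our rule, and that every label is correct. This sentence defines the set $\{T(\pi):\eps\ne\pi\in A\}$. (Braunfeld \cite{Braunfeld} uses a similar passage from permutations to words.) By the theorem of Doner \cite{Doner} and of Thatcher and Wright \cite{TW}, an MSO-definable set of finite labeled trees of bounded degree is the language of a finite deterministic bottom-up automaton.

The \emph{profile} of a piece is the set of its patterns of length at most $N$, including $\eps$. Containing a given pattern is an MSO property of the subtree below the piece. After taking a product of automata, we may assume that the state $a$ at a piece determines its profile $\Pi(a)$. We then discard all states and transitions that are not used in any accepted tree.

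We call the transitions at nonleaf nodes \emph{rules} and write them as $a\to(\ell,m,r)$. Here $\ell,m,r$ are the states of $L,M,R$, with $\eps$ standing for an absent child. The symbols $\ell$ and $r$ are never both $\eps$, and transitions with different labels count as different rules. Put $\Pi(\eps)=\{\eps\}$. Since $M$ lies above $L$ and $R$, each rule has the following property.
\begin{itemize}
\item[(P)] If $\lambda\in\Pi(\ell)$, $\mu\in\Pi(m)$, and $\nu\in\Pi(r)$, then each of $\lambda\oplus\mu$ and $\mu\ominus\nu$ belongs to $\Pi(a)$ whenever its length is at most $N$.
\end{itemize}

Any tree with state $a$ can be substituted at an occurrence of $a$ in an accepted tree, so it encodes a piece. The tree determines the pattern $\tau$ of this piece. Let $F_a$ be the sum of the operators $F_\tau$ over all trees with state $a$. This sum converges $x$-adically and is divisible by $x$. Lemma \ref{op} gives
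\begin{equation}\label{grammar}
F_af=\delta_a\,x\Theta f+\sum_{a\to(\ell,m,r)}F_m(F_\ell f)\cdot F_r1,
\qquad G_A=[v^1]\sum_{a\text{ accepting}}F_a1,
\end{equation}
where $\delta_a$ is $1$ if $a$ is the state of a leaf and is $0$ otherwise.

Say a profile is \emph{closed} under an operation if it contains the image of each of its members whenever that image has length at most $N$. Call it \emph{saturated} if it is closed under both $\tau\mapsto1\oplus\tau$ and $\tau\mapsto\tau\ominus1$. For each rule $a\to(\ell,m,r)$, draw an arrow from $a$ to $m$. If $\ell\ne\eps$, \emph{mark} this arrow, and also draw an unmarked arrow from $a$ to $\ell$. Profiles weakly decrease along arrows, so all states on a directed cycle have the same profile.

\begin{lemma}\label{cycle}
If a directed cycle contains a marked arrow, then the profile of its states is saturated.
\end{lemma}

\begin{proof}
Let $\Pi$ be this profile. By following the cycle repeatedly and completing the other branches, we obtain an accepted tree with pieces $I_0\supset I_1\supset I_2$, each entered along the marked arrow. These pieces are $M$-children, so they are intervals, and each has profile $\Pi$.

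Let $j\in\{0,1\}$. The path from $I_j$ to $I_{j+1}$ uses no $R$-child, so every entry of $I_j$ to the left of $I_{j+1}$ lies below $I_{j+1}$. The marked arrow supplies at least one such entry. Hence $\Pi$ is closed under $\tau\mapsto1\oplus\tau$. If some entry of $I_j$ lies to the right of and below $I_{j+1}$, then $\Pi$ is also closed under $\tau\mapsto\tau\ominus1$, and we are done.

Otherwise, for both values of $j$ we have $I_j=\lambda_j\oplus I_{j+1}\oplus\nu_j$ with $\lambda_j\ne\eps$. Then $I_1$ is a union of at least two sum components of $I_0$, not including the first. However, our cutting rule ensures that a piece inside $I_0$ is either a union of its first few sum components or a subset of one component. This is a contradiction.
\end{proof}

\section{Proving Algebraicity}\label{sec:alg}

The algebraic power series form a ring that is closed under differentiation and under substitution of algebraic series with zero constant term. They also satisfy the implicit function theorem (see \cite{Rond}). A \emph{constrained system} is a finite system of polynomial equations whose coefficients are algebraic series in $\cR$, together with the requirement that certain unknowns do not involve $v$. We use the following case of nested Artin approximation. Its relevance to catalytic equations is well known \cite{NY}.

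\begin{theorem}[{Popescu \cite[Theorem 1.4]{Popescu}; see also \cite[Theorem 1]{Popescu2}}]\label{pop}
If a constrained system has a solution in $\cR$, then it has a solution in algebraic series.
\end{theorem}

Call an operator $F$ \emph{tame} if it sends algebraic series to algebraic series. Call it \emph{Diophantine} if there is a constrained system, in $f$, $g$, and further unknowns, that is solvable for given $f,g\in\cR$ exactly when $g=Ff$. In both definitions, the condition is required for every finite list $\mathbf w$. The operator $\Theta$ is Diophantine: write $f=f_0+f_1v+hv^2$, with $f_0$ and $f_1$ free of $v$, and impose $g=vf+(1+p)(f-f_0)+pqh$.

\begin{lemma}\label{dioph}
Consider finitely many equations in unknowns $Y_i\in\cR$ and a parameter $f\in\cR$. Suppose they are built from the $Y_i$, from $f$, and from algebraic series by means of sums, products, and Diophantine operators.
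\begin{enumerate}
\item[\rm(i)] If $f$ is algebraic and there is exactly one solution, then that solution is algebraic.
\item[\rm(ii)] If there is exactly one solution for every $f$, then each map $f\mapsto Y_i$ is Diophantine.
\end{enumerate}
In particular, Diophantine operators are tame.
\end{lemma}

\begin{proof}
Replace each application of a Diophantine operator by a new unknown and a copy of its constrained system. This proves (ii), and Theorem \ref{pop} then gives (i).
\end{proof}

The lemma also applies to unknowns restricted to $x\cR$, since we may add equations $Y_i=xY_i'$.

We next describe $\cY$ and $\cZ$. A permutation is \emph{unimodal} if it increases and then decreases, or equivalently if it avoids $213$ and $312$. The unimodal permutations are those generated from $\eps$ by $\tau\mapsto1\oplus\tau$ and $\tau\mapsto\tau\ominus1$. Every sum component of a $312$-avoiding permutation has the form $\tau\ominus1$. Such a permutation avoids $2143$ exactly when at most one component has more than one entry and that component avoids $2143$. It avoids $3241$ exactly when each $\tau$ avoids $213$. Consequently:
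\begin{itemize}
\item $\cY$ is generated from $\eps$ by the operations $\tau\mapsto1\oplus\tau$, $\tau\mapsto\tau\ominus1$, and $\tau\mapsto\tau\oplus1$;
\item $\cZ$ consists of the direct sums of unimodal permutations.
\end{itemize}
The class $\cX$ consists of the permutations with at most one descent, since two descents force one of $321$, $2143$, $3142$.

Now let $\cC$ be a thin class satisfying (c), and let $A\subseteq\cC$ be definable. We need two observations about alternations.
\begin{itemize}
\item[(A1)] Every sufficiently large peaked alternation contains one of any prescribed size whose sides are both monotone. This follows from two applications of the Erd\H os--Szekeres theorem.
\item[(A2)] A peaked alternation of size $k$ with monotone sides contains every permutation $LnR$ in which $|L|+|R|\le k$ and $L,R$ are monotone in the directions of its left and right sides. To see this, choose from each pair $a_i,b_i$ the entry on the required side.
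\end{itemize}
Since $\cC$ omits a member of $\cX$, (A2) bounds the size of its peaked alternations with two increasing sides. Thinness and (A1) then bound the size of all peaked alternations in its simple permutations. Hence Section \ref{sec:grammar} applies to $A$.

Choose $\eta\in\cY\setminus\cC$ and $\zeta\in\cZ\setminus\cC$. By (A2), there is a unimodal permutation $\omega$ with $|\omega|\ge2$ that contains every sum component of $\zeta$. Take $N=\max\{|\eta|,|\zeta||\omega|,2\}$. Every profile contains $\eps$ and is contained in $\cC$, so the following hold.
\begin{itemize}
\item[(F1)] A saturated profile contains $\omega$ and is not closed under $\tau\mapsto\tau\oplus1$.
\item[(F2)] No profile is closed under $\tau\mapsto\tau\oplus\omega$, and none is closed under $\tau\mapsto\omega\oplus\tau$.
\end{itemize}

By \eqref{grammar}, the next proposition completes the proof that (c) implies (b).

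\begin{proposition}\label{tame}
For every state $a$, the operator $F_a$ is tame. If $\omega\notin\Pi(a)$, it is Diophantine.
\end{proposition}

\begin{proof}
We use induction on profiles, ordered by inclusion. Fix a profile $\Pi$. Call a state \emph{current} if its profile is $\Pi$, and \emph{lower} if its profile is a proper subset of $\Pi$. We assume the proposition for lower states and prove it for current states.

\medskip\noindent\emph{Case 1: $\Pi$ is not saturated.}
We unfold the grammar, as in Chomsky's theorem on grammars without self-embedding \cite{Chomsky}. For a word $\mathbf a=a_1\cdots a_j$ of states, put $F_{\mathbf a}=F_{a_1}\cdots F_{a_j}$. Let $\mathcal W$ be the set of words obtainable from a single current state by the following two moves:
\begin{itemize}
\item delete the first letter;
\item if the first letter $a$ is current, replace it by $m\ell$ for some rule $a\to(\ell,m,r)$.
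\end{itemize}
Each letter of such a word descends from the initial state along a path of arrows, all of which start at current states. The number of letters to its right equals the number of marked arrows on this path. By Lemma \ref{cycle}, no marked arrow occurs twice. Hence $\mathcal W$ is finite.

Fix $f\in\cR$. For $g\in\{1,f\}$ and each nonempty word $a\mathbf b\in\mathcal W$, introduce an unknown $Y^g_{a\mathbf b}\in x\cR$, and put $Y^g_\eps=g$. Impose the equations
\begin{align}
Y^g_{a\mathbf b}&=\delta_a\,x\Theta Y^g_{\mathbf b}+\sum_{a\to(\ell,m,r)}Y^g_{m\ell\mathbf b}\,P_r&&\text{if $a$ is current},\label{cur}\\
Y^g_{a\mathbf b}&=F_aY^g_{\mathbf b}&&\text{if $a$ is lower}.\label{low}
\end{align}
Here $P_r$ is the unknown $Y^1_r$ if $r$ is current, and it is the algebraic series $F_r1$ otherwise.

By \eqref{grammar}, one solution is $Y^g_{\mathbf a}=F_{\mathbf a}g$. It is the only one. Indeed, suppose two solutions agree modulo $x^n$, where $n\ge1$. Then all terms on the right-hand sides agree modulo $x^{n+1}$, except possibly the terms of \eqref{cur} with $r=\eps$. In those terms $\ell\ne\eps$, so $m\ell\mathbf b$ is longer than $a\mathbf b$. Descending induction on the length of the word shows that the solutions agree modulo $x^{n+1}$.

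If $\omega\notin\Pi$, then all operators in \eqref{low} are Diophantine. Lemma \ref{dioph}(ii) shows that the current operators are Diophantine as well.

Suppose $\omega\in\Pi$, and let $f$ be algebraic. Property (P) and induction on the number of moves give the following: if $a_1\cdots a_j\in\mathcal W$ and $\tau_i\in\Pi(a_i)$ for all $i$, then $\tau_j\oplus\cdots\oplus\tau_1\in\Pi$ whenever this sum has length at most $N$. Consider an equation \eqref{low} in which $\omega\in\Pi(a)$. If $\mathbf b$ had a current letter, then $\Pi$ would be closed under $\tau\mapsto\tau\oplus\omega$, contradicting (F2). Thus all letters of $a\mathbf b$ are lower, and $F_{a\mathbf b}g$ is algebraic by the induction hypothesis. Replace the right-hand side of each such equation by this series. The solution is unchanged and is still unique, and all remaining operators are Diophantine. By Lemma \ref{dioph}(i), the current operators are tame.

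\medskip\noindent\emph{Case 2: $\Pi$ is saturated.}
By (F1), $\omega\in\Pi$. So we need only prove tameness, and the state of a leaf is not current. Consider a rule $b\to(\ell,m,r)$ with $b$ current. By (P) and (F1), $\ell$ is not current. If $m$ is current, then (P) and (F2) give $\omega\notin\Pi(\ell)$, so $F_\ell$ is Diophantine.

Adjoin to $\mathbf w$ a new variable $u_r$ for each current or lower state $r$, and put $u_\eps=1$. Fix a current state $a$ and an algebraic series $f$ in the original variables. For current states $m$, consider the equations
\[Z_m=\mathbf 1_{m=a}\,f+\sum_{\substack{b\to(\ell,m,r)\\ b\text{ current}}}u_r\,F_\ell Z_b.\]
Each operator $u_rF_\ell$ is divisible by $x$ or by a new variable, so there is a unique solution. It is algebraic by Lemma \ref{dioph}(i). Since lower operators are tame, the series
\[E_a^f=\sum_{\substack{b\to(\ell,m,r)\\ b\text{ current},\ m\text{ lower}}}u_r\,F_mF_\ell Z_b\]
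is algebraic. It is also divisible by $x$. The new variables commute with all of our operators, so
\[E_a^f=\sum u_{r_1}\cdots u_{r_j}\,F_{m_j}F_{\ell_j}\cdots F_{\ell_1}f.\]
This sum runs over all sequences of rules $m_{i-1}\to(\ell_i,m_i,r_i)$, for $1\le i\le j$, in which $m_0=a$ and $m_j$ is the first lower state. Iterating \eqref{grammar} gives the same expansion for $F_af$, with each $u_r$ replaced by $F_r1$. In other words,
\begin{equation}\label{subst}
F_af=E_a^f\big|_{u_r=F_r1}.
\end{equation}

First take $f=1$, and substitute the algebraic series $F_r1$ for the lower states $r$. Then \eqref{subst} says that the series $F_a1$, for $a$ current, solve the system $u_a=E_a^1$. Because $x$ divides each $E_a^1$, the Jacobian matrix of this system at the origin is the identity. By the implicit function theorem, these series are algebraic. Now \eqref{subst} shows that $F_af$ is algebraic for every algebraic $f$.
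\end{proof}

\section{Enumerating $s^{-1}(\Av(321,2143,3142))$ and $s^{-1}(\Av(312,2143))$}\label{sec:XY}

From now on, $p=q=1$ in the definition of $\Theta$. Put $\theta(v)=(1+v)^2/v$. Then
\begin{equation}\label{theta}
\Theta g=\theta g-[v^1]g\qquad\text{for }g\in v\cR.
\end{equation}
Let $U(y)=\sum_{n\ge1}C_ny^n$, so that $y\,\theta(U(y))=1$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. Both proofs in this section end by showing that $G''(x)\asymp\log\frac1{x_0-x}$ as $x$ increases to some $x_0$. This is impossible for an algebraic function $G$, because $G''$ would have a Puiseux expansion at $x_0$.

For $\cX$, we use Defant's Decomposition Lemma \cite{DCounting,DDecomp}. It concerns a permutation $\pi$ of $\{1,\ldots,n\}$ and a descent $d$ such that every $j>d$ with $\pi_j>\pi_d$ satisfies $\pi_i=i$ for all $i\ge j$. It states that
\[|s^{-1}(\pi)|=\sum_{j>d,\ \pi_j>\pi_d}|s^{-1}(\pi_1\cdots\pi_d\pi_{j+1}\cdots\pi_n)|\cdot|s^{-1}(\pi_{d+1}\cdots\pi_{j-1})|.\]

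\begin{theorem}
For $n\ge1$, we have
\[[x^n]G_\cX(x)=C_n+\sum_{i=0}^{n-1}\left(\binom ni-i-1\right)C_iC_{n-1-i}.\]
The series $G_\cX(x)$ is not algebraic.
\end{theorem}

\begin{proof}
The identity contributes $C_n$. A permutation with exactly one descent consists of $a\ge1$ increasing entries ending in $a+b$, then $b\ge1$ smaller increasing entries, and then $a+b+1,\ldots,n$. There are $\binom{a+b-1}{b}$ such permutations. By the Decomposition Lemma, each has $\sum C_iC_j$ preimages, where the sum is over $i\ge a$ and $j\ge b$ with $i+j=n-1$. The formula now follows from the identity
\[\sum_{a=1}^i\sum_{b=1}^j\binom{a+b-1}{b}=\binom{i+j+1}{i}-i-1.\]
We have $C_i\asymp4^i(i+1)^{-3/2}$, and the binomial coefficients with $|i-n/2|>n/4$ make up an exponentially small fraction of $2^n$. Hence $[x^n]G_\cX(x)\asymp8^nn^{-3}$, so $G_\cX''(x)\asymp\log\frac1{1-8x}$ as $x\uparrow1/8$.
\end{proof}

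\begin{theorem}
Let $r=\dfrac{2x}{1-2x+\sqrt{1-4x-4xw}}$. Then $G_\cY(x)=U(x)+\sum_{k\ge1}H_k(x)$, where
\[H_k(x)=x^{k-1}\sum_{h\ge1}\left([u^k]\,U\!\left(\frac{x}{1-u}\right)^{h}\right)\left([w^{k-1}]\,r^{h+1}\right).\]
The series $G_\cY(x)$ is not algebraic.
\end{theorem}

\begin{proof}
A nonempty member of $\cY$ is either increasing or uniquely of the form $\iota\oplus(\tau\ominus1)\oplus\iota'$, where $\eps\ne\tau\in\cY$ and $\iota,\iota'$ are increasing and possibly empty. Let $F=\sum_{\eps\ne\pi\in\cY}F_\pi$ and $T=(1-x\Theta)^{-1}$. Lemma \ref{op} gives $F=T-1+Txv\,FT$, so
\[F=\sum_{k\ge0}(Txv)^k(T-1)T^k.\]
By counting factorizations of increasing permutations, we get $[v^h]\sum_{j}y^j\Theta^j1=U(y)^h$. Also, $\sum_ku^k(T-1)T^k=\sum_{j\ge1}(x\Theta/(1-u))^j$. Therefore
\[(T-1)T^k1=\sum_{h\ge1}v^h\,[u^k]\,U\!\left(\frac{x}{1-u}\right)^h.\]
Next, let $\chi=(1-x\Theta-wv)^{-1}v^{h+1}=\sum_{k\ge1}w^{k-1}(Tv)^kv^h$. By \eqref{theta},
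\[(1-x\theta-wv)\chi=v^{h+1}-x[v^1]\chi.\]
The factor on the left vanishes at $v=r$, so $[v^1]\chi=r^{h+1}/x$. Combining these identities proves the formula.

In the following estimates, all constants are uniform for $x\in[1/7,1/5]$. Put $u_0=1-4x$ and $w_0=(1-4x)/(4x)$. Note that
\[U\!\left(\frac x{1-u}\right)=\frac{1-\sqrt\Delta}{1+\sqrt\Delta},\qquad\text{where }\Delta=\frac{u_0-u}{1-u}.\]
This function of $u$ and the function $r$ of $w$ have positive coefficients and square-root singularities at $u_0$ and $w_0$. They are analytic off the rays $[u_0,\infty)$ and $[w_0,\infty)$, respectively. By singularity analysis \cite[Chapter VI]{FS}, the numbers
\[d_k=u_0^k\,[u^k]\,U\!\left(\frac x{1-u}\right)\qquad\text{and}\qquad e_k=w_0^k\,[w^k]\,r\]
both have order $(k+1)^{-3/2}$. Moreover, $\sum d_k=1$ and $\sum e_k=2x/(1-2x)\le2/3$. If $h$ nonnegative integers sum to $k$, then one of them is at least $k/h$. The convolution powers therefore satisfy
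\[d^{*h}_k=O\big(h^{5/2}(k+1)^{-3/2}\big),\qquad e^{*h}_k=O\big(h^{5/2}(2/3)^h(k+1)^{-3/2}\big).\]
Summing over $h$ for an upper bound, and keeping only $h=1$ for a lower bound, we find that
\[H_k(x)\asymp k^{-3}\left(\frac{2x}{1-4x}\right)^{2k}.\]

Now let $x\in[1/7,1/6]$, $k\ge2$, and $t=1/(30k)$. The series $H_k$ has nonnegative coefficients and is divisible by $x^k$, so
\[k(k-1)x^{-2}H_k(x)\le H_k''(x)\le2t^{-2}H_k(x+t).\]
Our estimate gives $H_k(x+t)\asymp H_k(x)$, so $H_k''(x)\asymp k^2H_k(x)$. As $x\uparrow1/6$, we conclude that
\[G_\cY''(x)\asymp\sum_{k\ge1}\frac1k\left(\frac{2x}{1-4x}\right)^{2k}\asymp\log\frac1{1-6x}.\qedhere\]
\end{proof}

\section{Enumerating $s^{-1}(\Av(312,3241))$}\label{sec:Z}

\begin{theorem}\label{Z}
The series $G_\cZ(x)$ is not D-finite. In particular, it is not algebraic.
\end{theorem}

We derive a functional equation and iterate it, in the manner of \cite{BMP,MR}. We then show that, if $G_\cZ$ had only finitely many singularities, one step of the iteration could be moved to a different branch without changing the limit. This turns out to be false for small $x$.

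\subsection{The Functional Equation}
Write $G=G_\cZ(x)$ and $\psi=\sum_{\eps\ne\pi\in\cZ}F_\pi1$. Put $\Phi(v)=\theta\psi+v$, so that $\Theta(1+\psi)=\Phi-G$ by \eqref{theta}. Let
\[c=\frac1x-2,\qquad\kappa(v)=c-2v-\frac1v,\qquad y=\frac{x}{1-xv},\qquad r=U(y).\]
Then $r+1/r=c-v$ and $1/y-\theta=\kappa$.

\begin{lemma}\label{fe}
We have $\Phi(r)=\alpha(v)\Phi(v)+\beta(v)$, where
\[\alpha(v)=1-\frac{\kappa(\kappa+v)}{(1+v)^2},\qquad \beta(v)=\kappa\left(\frac{v(\kappa+v)}{(1+v)^2}+1-\frac Gv\right).\]
\end{lemma}

\begin{proof}
The last sum component of a nonempty member of $\cZ$ is either $1$ or $\tau\ominus1$ with $\tau$ nonempty and unimodal. There are $\binom{i+j-1}{j}$ unimodal permutations of length $i+j$ whose largest entry is in position $i$. Each has the operator $x^{i+j}v^j\Theta^i$. Summing over $j$ gives
\[\psi=x(\Phi-G)+xv\sum_{i\ge1}y^i\,\Theta^{i-1}(\Phi-G).\]
For the moment, regard $y$ as an independent variable. For $g\in v\cR$, the series $\chi=\sum_{i\ge0}y^i\Theta^ig$ satisfies $(1-y\theta)\chi=g-y[v^1]\chi$. Setting $v=U(y)$ shows that $y[v^1]\chi=g(U(y))$. It follows that
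\[\psi=x(\Phi-G)+xv\,\frac{\Phi(v)-\Phi(r)}{\kappa}.\]
To finish, substitute $\psi=(\Phi-v)/\theta$ and $1/x=\kappa+v+\theta$.
\end{proof}

The coefficient of $x^n$ in $\Phi$ is a polynomial in $v$ of degree at most $n+1$. Its coefficients are nonnegative and have sum $O(16^n)$, because $\cZ\subseteq\Av(312)$ and $\Theta$ multiplies such sums by at most $4$. Thus, for small $x$, the series $\Phi$ converges on $|v|\le2$, where $\Phi(v)=v+O(x)$ uniformly. Lemma \ref{fe} holds there as an identity of analytic functions, for $v\ne0,-1$.

\subsection{Proof of Theorem \ref{Z}}
Suppose $G$ is D-finite. Regarded as a function of $c$, it then continues analytically along all paths that avoid a certain finite set. Let $\LL$ be the open lower half-plane, and let $c_0=2\sqrt2$.

\medskip\noindent\emph{Step 1: The zeros of $\alpha$.}
The function $-v^2(1+v)^2\alpha(v)$ is the polynomial
\[D(v)=v^4-(3c+2)v^3+(c^2+2)v^2-2cv+1.\]
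For real $v\ne0$, we have $D(v)=v^2(c-h_+(v))(c-h_-(v))$, where
\[h_\pm(v)=\frac{3v}2+\frac1v\pm\frac12\sqrt{5v^2+8v+4}.\]
These numbers are real, so $D$ has no real root when $c$ is not real.

Take $c=c_0$. The signs of the coefficients exclude roots $v\le0$. For $v>0$, we have $h_+(v)\ge\sqrt6+1>c_0$ and
\[h_-''(v)=2v^{-3}-2(5v^2+8v+4)^{-3/2}>0.\]
The function $h_-$ tends to $\infty$ at both ends of $(0,\infty)$, and $h_-(1/\sqrt2)<c_0$. Hence $D$ has two simple real roots and a pair of nonreal conjugate roots. The smaller real root $v_0$ lies in $(0,1/\sqrt2)$ and satisfies $dv_0/dc<0$. Let $\tilde v$ be the root in $\LL$.

Choose $\delta\in(0,1)$ so small that this description remains valid on $J=(c_0-\delta,c_0)$, and so that the strip $\Sigma=\{c:\operatorname{Re}c\in J\}$ contains no singularity of $G$ and no zero of the discriminant of $D$. Let $\Sigma^+$ be the part of $\Sigma$ with $\operatorname{Im}c>0$. We continue $G$ to $\Sigma$ from large $c\in\Sigma^+$. The roots $v_0$ and $\tilde v$ also extend holomorphically to $\Sigma$. They lie in $\LL$ when $c$ is just above $J$, and hence for all $c\in\Sigma^+$. As $c\to\infty$ in $\Sigma^+$, two roots of $D$ tend to $0$. The other two are asymptotic to $\frac12(3\pm\sqrt5)c$, so they lie in the upper half-plane. Therefore $v_0\to0$ and $\tilde v\to0$.

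\medskip\noindent\emph{Step 2: Iteration.}
Let $\Gamma=(-\infty,-2]\cup[2,\infty)$. For $z\notin\Gamma$, let $\rho(z)$ be the unique solution of $\rho+1/\rho=z$ in $\LL$. The function $\rho$ is holomorphic, $\rho(0)=-i$, and $|\rho(z)|<1$ when $\operatorname{Im}z>0$.

Call a pair $(c,v)$ \emph{admissible} if $c\in\Sigma^+\cup J$, $v\notin\{0,-1\}$, and $c-v\notin\Gamma$. Given such a pair and a number $z$, define
\[y_0=v,\qquad y_{j+1}=\rho(c-y_j),\qquad t_0=z,\qquad t_{j+1}=\alpha(y_j)t_j+\beta(y_j).\]
The map $v\mapsto\rho(c-v)$ sends $\LL$ into a proper subset of itself and fixes the point $v^*=\rho(c/\sqrt2)/\sqrt2$. By the Schwarz lemma, this fixed point is attracting, and $y_j\to v^*$. Once the orbit is near $v^*$, the map is a strict contraction. The convergence is therefore geometric, uniformly in a complex neighborhood of any admissible pair. Since $\kappa(v^*)=0$, we have $\alpha(v^*)=1$ and $\beta(v^*)=0$. Consequently,
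\[\Lambda(c,v,z)=\lim_{j\to\infty}t_j\]
exists and is holomorphic near every admissible pair. It is an affine function of $z$ whose slope is the absolutely convergent product $\prod_j\alpha(y_j)$.

If $c\in\Sigma^+$ is large, $v\in\LL$, and $|v|\le2$, then $r=\rho(c-v)$. Lemma \ref{fe} gives
\begin{equation}\label{limit}
\Lambda(c,v,\Phi(v))=\Phi(v^*).
\end{equation}
Put $\Omega(c)=\Lambda(c,\tilde v,0)$. This function is holomorphic on a neighborhood of $\Sigma^+\cup J$. For $c\in\Sigma^+$, let $(v_j,z_j)$ be the sequence produced by the iteration from $(v_0,0)$. Because $\alpha(\tilde v)=\alpha(v_0)=0$, the initial value of $z$ is irrelevant at these two points. So for large $c$ we have $\Omega(c)=\Phi(v^*)$, and $z_j=\Phi(v_j)$ for all $j\ge1$. By \eqref{limit} and the identity theorem,
\begin{equation}\label{orbit}
\Lambda(c,v_j,z_j)=\Omega(c)\qquad\text{for all }c\in\Sigma^+\text{ and }j\ge1.
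\end{equation}

\medskip\noindent\emph{Step 3: Changing a branch.}
The continuation of $\rho$ from above across $(2,\infty)$ is $g(z)=\frac12(z-\sqrt{z^2-4})$. On this ray, $0<g<1$ and $g'<0$. For real $c\in(c_0-\delta,c_0]$, define $v_{j+1}=g(c-v_j)$ for as long as $c-v_j>2$. At $c=c_0$, the process never stops, because the $v_j$ stay below the fixed point $1/\sqrt2$. At $c\in J$, it must stop. Otherwise the bounded monotone sequence $(v_j)$ would converge to a real solution of $2v+1/v=c$, and there is none.

Fix $c_1\in J$, and let $k\ge1$ be the least integer such that $c-v_{k-1}(c)\le2$ somewhere on $[c_1,c_0]$. The functions $v_0,\ldots,v_{k-1}$ are holomorphic near this segment, and by induction their derivatives on it are negative. Thus $c-v_{k-1}(c)-2$ has a simple zero at some $c_*\in J$.

Write $c=c_*+t^2$. The equation $v_k+1/v_k=c-v_{k-1}$ shows that $v_k$ is holomorphic in $t$ near $0$, that it equals $1$ at $t=0$, and that $t\mapsto-t$ replaces it by $1/v_k$. The value $z_k$ depends only on $c$, $G$, and $v_0,\ldots,v_{k-1}$, so it is holomorphic in $c$ at $c_*$. So is $\Omega$. The pair $(c_*,1)$ is admissible because $|c_*-1|<2$. Hence \eqref{orbit}, with $j=k$, extends to a full neighborhood of $t=0$. Replacing $t$ by $-t$ gives
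\begin{equation}\label{flip}
\Lambda(c,1/v_k,z_k)=\Omega(c)
\end{equation}
for $c\in\Sigma^+$ near $c_*$. For every $c\in\Sigma^+$, we have $c-1/v_k=v_{k-1}+v_k\in\LL$, so $(c,1/v_k)$ is admissible. Therefore \eqref{flip} holds throughout $\Sigma^+$.

\medskip\noindent\emph{Step 4: The contradiction.}
Let $c\to\infty$ in $\Sigma^+$. Then $v_{k-1}$, $v_k$, $z_k$, and $G$ tend to $0$. Put $\hat v=1/v_k$. We have $\hat v\sim c$ and $\kappa(\hat v)+\hat v=v_{k-1}$, so $\alpha(\hat v)\to1$ and $\beta(\hat v)\sim-c$. One step of the iteration takes $(\hat v,z_k)$ to a pair $(y_0,t_0)$ with
\[y_0=\rho(v_{k-1}+v_k)\to-i\qquad\text{and}\qquad t_0\sim-c.\]
Equations \eqref{flip} and \eqref{limit} give $\Lambda(c,y_0,t_0)=\Lambda(c,y_0,\Phi(y_0))$. Since $\Phi(y_0)\to-i$, we have $t_0\ne\Phi(y_0)$ for large $c$. The slope $\prod_j\alpha(y_j)$, taken along the orbit of $y_0$, must therefore vanish.

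On the other hand, $\alpha(y_0)\to\infty$. For $j\ge1$, the points $y_j$ tend to $0$ uniformly in $j$, and $\kappa(y_j)=y_{j-1}-y_j$. Thus
\[\alpha(y_j)=1-\frac{y_{j-1}(y_{j-1}-y_j)}{(1+y_j)^2}.\]
This tends to $2$ when $j=1$, and it tends to $1$ uniformly for $j\ge2$. For large $c$, no factor of the absolutely convergent product is zero, so the product is nonzero. This contradiction proves Theorem \ref{Z} and completes the proof of Theorem \ref{main}.\qed

\section{Three Applications}\label{sec:app}

Each of $\cX,\cY,\cZ$ has arbitrarily large peaked alternations. The class of permutations with no peaked alternation of size $k$ is therefore a thin class that satisfies (c). Hence \emph{$G_A(x)$ and $G_A(x,p,q)$ are algebraic for every definable set $A$ whose peaked alternations have bounded size.} Our first two applications follow from this.

Consider the permutations $LnR$ in which $n$ is the largest entry and $L$ and $R$ are monotone. Each of the four choices of directions for $L$ and $R$ gives a class, consisting of the patterns of the corresponding permutations. Call these the four \emph{peak classes}.

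\begin{corollary}
If a finite set $B$ meets all four peak classes, then $G_{\Av(B)}(x)$ and $G_{\Av(B)}(x,p,q)$ are algebraic.
\end{corollary}

\begin{proof}
By (A1) and (A2), the peaked alternations in $\Av(B)$ have bounded size.
\end{proof}

For example, this applies to $\Av(1342,3142)$, $\Av(2341,3241)$, $\Av(2413,2431)$, and $\Av(3412,4321)$.

A \emph{horizontal alternation} of size $k$ consists of entries $a_1<b_1<\cdots<a_k<b_k$ in which all of the $a_i$ precede all of the $b_i$, or vice versa. Let $\mathbf B$ denote one pass of bubble sort.

\begin{corollary}
If $A$ is a definable set whose horizontal alternations have bounded size, then $s^{-2}(A)$ has an algebraic generating function. In particular, for every $k\ge0$, the permutations sorted by $\mathbf B^k\circ s\circ s$ have an algebraic generating function.
\end{corollary}

\begin{proof}
Suppose $a$ precedes $b$ in $\sigma$. By induction from the definition of $s$, the entry $a$ precedes $b$ in $s(\sigma)$ exactly when $\sigma$ has an entry greater than $a$ that lies after $a$ and not after $b$. This rule shows that $s^{-1}(A)$ is definable. It also shows that the sides of a peaked alternation in $\sigma$ form a horizontal alternation in $s(\sigma)$. So the peaked alternations in $s^{-1}(A)$ have bounded size, and $G_{s^{-1}(A)}(x)$ is algebraic.

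The map $\mathbf B^k$ sorts a permutation exactly when no entry has more than $k$ larger entries to its left \cite[Vol.\ 3, Section 5.2.2]{Knuth}. This condition is definable, and it excludes horizontal alternations of size $k+2$.
\end{proof}

For small classes, the equations supplied by Lemma \ref{op} can be solved by hand. The following theorem solves the problem posed at the end of \cite{DDecomp}. By \cite{DWilf}, the same series also counts the preimages of $\Av(231,1423)$ and of $\Av(312,1342)$.

\begin{theorem}
Let $V\in x\mathbb Q[[x]]$ be the solution of $V(1-xV)^2=x(1+V)^2$. Then
\[G_{\Av(132,3412)}(x)=V(1-xV)=x+2x^2+6x^3+22x^4+87x^5+\cdots.\]
\end{theorem}

\begin{proof}
A permutation $LnR$ belongs to this class exactly when $L$ and $R$ belong to it, $L$ lies above $R$, and either $L$ is empty or $R$ is decreasing. Let $\psi$ be the sum of $F_\pi1$ over the nonempty members of the class, and let $G=[v^1]\psi$. Then
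\[\psi=xv(1+\psi)+\frac{x}{1-xv}\,\Theta\psi.\]
By \eqref{theta}, this becomes $\big((1-xv)^2-x\theta\big)\psi=xv(1-xv)-xG$. The left-hand side vanishes at $v=V$.
\end{proof}

\section{Further Directions}

Theorem \ref{main} identifies the minimal nonalgebraic cases, but it does not determine the nature of $G_\cC(x)$ when $\cC$ properly contains one of them. Can a finitely based thin class contain $\cX$, $\cY$, or $\cZ$ and still have an algebraic preimage? The class of separable permutations is a natural test case. The corresponding phenomenon does occur for D-finiteness: $G_\cZ(x)$ is not D-finite, although $\cZ\subseteq\Av(312)$ and the generating function of the Baxter numbers is D-finite.

It would also be interesting to remove the hypothesis of thinness. The first case to consider is the peak class in which both sides are decreasing, together with the classes built from it by direct sums. Finally, our use of Theorem \ref{pop} gives no bound on the degree of $G_A$. The constructive methods of \cite{BMJ,NY} may lead to such a bound and to a practical algorithm.

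\end{document}
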